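\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Propagation of chaos from arbitrary configurations]{Propagation of chaos for Brownian Riesz gases from arbitrary initial configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ Brownian particles on the torus $\T^d$, $d\ge2$, with a repulsive mean field interaction of Riesz type $|x|^{-s}$, $0<s<d$. The known convergence results for this system ask for well prepared initial data. We show that weak convergence of the initial empirical measures is enough when $s<\max\{3,d-2\}$. This covers every Riesz exponent in dimensions two and three, including the three-dimensional Coulomb gas. For the remaining exponents the initial energy may still diverge like a power of $N$. At every positive time the convergence holds in relative entropy, with an algebraic rate. The proof combines the monotonicity of optimal transport with a second variation along divergence free vector fields.
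\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$ and $0<s<d$. Let $g$ be the periodic Riesz potential on $\T^d=\R^d/\Z^d$, which has mean zero and differs from $|z|^{-s}$ by a smooth function near the origin. For a fixed temperature $\sigma>0$, consider the system
\begin{equation}\label{sde}
dX_i=-\frac1N\sum_{j\ne i}\nabla g(X_i-X_j)\,dt+\sqrt{2\sigma}\,dB_i,\qquad i=1,\dots,N,
\end{equation}
driven by independent Brownian motions. It starts from a point $x$ of the set $\Omega\subset(\T^d)^N$ of configurations of distinct points. As $N\to\infty$, the empirical measure $\nu_{X(t)}$, where $\nu_x=N^{-1}\sum_i\delta_{x_i}$, is expected to follow the McKean--Vlasov equation
\begin{equation}\label{pde}
\partial_t\mu=\sigma\Delta\mu+\dv(\mu\,\nabla g*\mu).
\end{equation}
The distance from a configuration $x$, or from a law $f$ on $(\T^d)^N$, to a density $\mu$ is usually measured by the \emph{modulated energy} and the \emph{relative entropy}
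\[
F_N(x,\mu)=\frac12\iint_{y\ne y'}g(y-y')\,d(\nu_x-\mu)^{\otimes2},\qquad
H_N(f|\mu)=\frac1N\int f\log\frac{f}{\mu^{\otimes N}} .
\]
One can distinguish three hypotheses on the initial data, in increasing generality.
\begin{enumerate}
\item The data are \emph{well prepared}: the initial modulated energy, or its sum with the relative entropy, tends to zero.
\item $\nu_x\to\mu_0$ weakly, and the initial energy is bounded.
\item $\nu_x\to\mu_0$ weakly, and nothing else is assumed.
\end{enumerate}
The third is the hypothesis in the classical formulation of propagation of chaos \cite{Sz}. For the Riesz gas with $d\ge2$, the results in the literature are obtained under the first. The purpose of this paper is to treat the other two.

\subsection{Statement of the main results}

Put
\[
E_p(x)=N^{-2}\sum_{i\ne j}|x_i-x_j|^{-p},
\]
and let $W_2$ be the quadratic Wasserstein distance. We write $f_t$ for the law of $X(t)$, symmetrized over the labels. We fix a smooth positive probability solution $\mu_t$ of \eqref{pde} on $[0,T]\times\T^d$. For $s\ge d-2$, global existence of such solutions is proved in \cite{CRS}.

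\begin{thm}\label{main}
Assume one of the following:
\begin{enumerate}
\item[(a)] $s<\max\{3,d-2\}$, and $x\in\Omega$ is arbitrary;
\item[(b)] $s\ge\max\{3,d-2\}$, and $E_s(x)\le N^p$ for a fixed $p\in\left(0,\frac2{s-2}\right)$.
\end{enumerate}
There are $C,\kappa>0$, independent of $N$ and $x$, such that with $\delta=W_2(\nu_x,\mu_0)+1/N$,
\begin{align*}
\E\,W_2^2(\nu_{X(t)},\mu_t)&\le C\delta^\kappa&&\text{for }0\le t\le T,\\
H_N(f_t|\mu_t)+|\E F_N(X(t),\mu_t)|&\le C\delta^\kappa&&\text{for }C\delta^\kappa\le t\le T .
\end{align*}
\end{thm}

Thus the dynamics prepares the data by itself, in a time that tends to zero. For $d=2,3$ only case (a) occurs. Bounded initial energy is sufficient for all $d$ and $s$. We do not know whether the hypothesis in (b) can be dropped.

The following regularization estimate has no restriction on the exponent.

\begin{thm}\label{reg}
For all $0<s<d$ there is $C=C(d,s,\sigma)$ such that, for every $N\ge2$, every $x\in\Omega$ and $0<t\le1$,
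\[
H_N(f_t|1)+\E\,E_s(X(t))\le C\,t^{-\max\{1,s/2\}} .
\]
\end{thm}

The noise is essential here. Let $s\ge1$, and let $x$ enumerate the subgroup $(\frac1n\Z/\Z)\times(\frac1m\Z/\Z)^{d-1}$. All forces vanish by symmetry, so $x$ is stationary when $\sigma=0$. Yet $\nu_x\to1$ and $E_s(x)\to\infty$ if $m\to\infty$ and $n$ grows fast enough.

\begin{cor}\label{chaos}
Let the initial configuration be random, exchangeable and independent of the noise, with $\nu_{X(0)}\to\mu_0$ in probability. In case (b), assume that $E_s(X(0))\le N^p$ with probability tending to one. Then $H_N(f_t|\mu_t)\to0$ for every $t\in(0,T]$. In particular, for each $k$, the $k$-particle marginal converges to $\mu_t^{\otimes k}$ in total variation.
\end{cor}

\subsection{Comparison with previous results}

\subsubsection{$d=1$}
On the line the Riesz energy is convex in the ordered positions. Berman and \"Onnheim \cite{BO} used this to prove convergence under hypothesis (3) for all $s<1$. See \cite{GLM} for quantitative estimates that are uniform in time. This convexity is lost when $d\ge2$.

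\subsubsection{$d\ge2$}
The modulated energy method of Duerinckx and Serfaty \cite{D,S}, extended in \cite{NRS}, treats the system without noise. Noise was included by Rosenzweig and Serfaty for $s<d-2$ \cite{RS}, and by Bresch, Jabin and Wang through the modulated free energy \cite{BJW}. The closest result to ours is that of Chodron de Courcel, Rosenzweig and Serfaty \cite{CRS}, who obtain a sharp estimate, uniform in time, on the torus for $d-2\le s<d$. Recent refinements include \cite{DGR} and, for deterministic flows, \cite{JQWZ}.

These estimates bound the modulated energy or free energy at time $t$ in terms of its initial value. They give convergence when that value tends to zero. Generation of chaos in the sense of \cite{RS2} allows a nonzero initial value, which decays as $t\to\infty$ under a modulated logarithmic Sobolev inequality. In Theorem~\ref{main} the initial entropy is infinite, the initial energy is unbounded, and convergence holds at each fixed $t>0$. For the viscous vortex model, whose force is divergence free and less singular, chaotic data of bounded entropy are treated in \cite{FHM}.

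We use three ideas from earlier work.
\begin{itemize}
\item The transposition argument in Lemma~\ref{evi2} and the comparison \eqref{iso} are taken from \cite{BO}.
\item The sign in \eqref{sign} is the one behind anomalous regularization in the Kraichnan model \cite{CM,GGM}. Here it is applied to test fields, and there is no transport noise in the equation.
\item The final Gr\"onwall argument is that of \cite{BJW,S}.
\end{itemize}

\subsection{Outline}
Section~\ref{prel} collects the preliminaries. The main estimate is proved in Section~\ref{energy}. It controls an energy slightly more singular than $E_s$, in two steps. Optimal transport to a bounded density expands every dense cluster that is not flat, and this reduces the estimate to the energy of nearest neighbours. That energy is then controlled by the noise, because it is unstable under local incompressible deformations. Section~\ref{evi} gives two evolution variational inequalities, and Section~\ref{proofs} contains the proofs of the main results.

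\section{Preliminaries}\label{prel}

\subsection{Notation}
Throughout, $N\ge2$. The positive constants $C,c,\kappa$ may depend on $d,s,\sigma,p,T$ and the solution $\mu$, but not on $N$ or $x$.

Let $z_{ij}=-z_{ji}\in[-\frac12,\frac12]^d$ represent $x_i-x_j$. Put $a_i=\min_{j\neq i}|z_{ij}|$ and
\[
U(x)=\frac1N\sum_{i<j}g(z_{ij}).
\]
The drift in \eqref{sde} is $-\nabla U$, and $U/N=\frac12E_s+O(1)$.

Set $k=\lfloor s\rfloor+1\le d$. Fix $0<b<\min\{1,d-s\}$, and then $\gamma\in(0,b)$ so small that
\begin{equation}\label{gam}
(s+2\gamma)/k\le1-\gamma .
\end{equation}
In Section~\ref{proofs} we decrease $\gamma$ further, depending only on $d,s,p$. Put $q=s+\gamma$, so that $k-1<q<k$. By Jensen's inequality $E_s\le E_q^{s/q}$. Hence $E_s\le\varepsilon E_q+C_\varepsilon$ for every $\varepsilon>0$.

\subsection{The regularized kernel}
Let $K_\tau$ be the heat kernel of $\T^d$ and $a=(d-s)/2$. Then $g=c_s\int_0^\infty(K_\tau-1)\tau^{a-1}d\tau$. For $0<r\le1$, define $g_r$ by inserting the factor $\min\{1,(\tau/r^2)^d\}$ in this integral. The Gaussian bounds on $K_\tau$ and $\nabla K_\tau$ give
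\begin{equation}\label{gr}
\begin{gathered}
|g-g_r|+|z|\,|\nabla(g-g_r)|\le Cr^\gamma|z|^{-q},\qquad g-g_r\ge-Cr^\gamma,\\
0\le g_r(0)\le Cr^{-s},\qquad|\nabla g_r|\le Cr^{-s-1}.
\end{gathered}
\end{equation}
Put $Q_r(x,\mu)=\iint g_r\,d(\nu_x-\mu)^{\otimes2}$, which is nonnegative.

\begin{lem}\label{comm}
Let $\mu$ be a bounded probability density and $u$ a smooth vector field. Then
\begin{equation}\label{FQ}
Q_r-C(r^\gamma+r^{-s}/N)\le2F_N\le Q_r+Cr^\gamma(1+E_q),
\end{equation}
and
\[
\Big|\iint_{y\ne y'}(u(y)-u(y'))\cdot\nabla g(y-y')\,d(\nu_x-\mu)^{\otimes2}\Big|\le CQ_r+Cr^\gamma(1+E_q).
\]
The constants depend on $\|\mu\|_\infty$ and on finitely many derivatives of $u$, but not on $r$.
\end{lem}

\begin{proof}
Since $q<d$, the bounds \eqref{gr} give \eqref{FQ}. They also bound the contribution of $g-g_r$ to the last integral.

For $n\in\Z^d\setminus\{0\}$ we have $\hat g_r(n)=m(|n|)$, where
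\[
m(\rho)=c_s\rho^{-2a}\int_0^\infty e^{-4\pi^2\tau}\tau^{a-1}\min\{1,(\tau/\rho^2r^2)^d\}\,d\tau .
\]
Thus $-C\le\rho m'/m\le0$, uniformly in $r$. It follows that
\[
\big|n\,m(|n|)-n'm(|n'|)\big|\le C(1+|n-n'|)^C\sqrt{m(|n|)m(|n'|)}.
\]
Expand the contribution of $g_r$ in Fourier series, noting that $\nu_x-\mu$ has mass zero. Young's inequality bounds it by $CQ_r\sum_n(1+|n|)^C|\hat u(n)|$.
\end{proof}

\subsection{Optimal displacements}
Consider the optimal plan from $\nu_x$ to $\mu_0$. Let $\eta_i\in[-\frac12,\frac12]^d$ be the random displacement of the mass sitting at $x_i$, and let $\xi_i=\E\eta_i$. Define
\[
\Gamma_{ij}=(z_{ij}+\xi_i-\xi_j)\cdot z_{ij},\qquad G(x)=\frac1{N^2}\sum_{i\ne j}\frac{\Gamma_{ij}}{|z_{ij}|^{s+2}} .
\]

\begin{lem}\label{disp}
The following hold.
\begin{enumerate}
\item $\Gamma_{ij}\ge c|z_{ij}|/N$. In particular $G\ge cN^{-3}\sum_ia_i^{-s-1}$.
\item $N^{-1}\xi\cdot\nabla U=-\frac s2(G-E_s)+O(1)$.
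\item The function $\Psi(x)=\frac N2W_2^2(\nu_x,\mu_0)$ is Lipschitz, $\nabla\Psi=-\xi$ almost everywhere, and $\Delta\Psi\le dN$ as a distribution.
\end{enumerate}
\end{lem}

\begin{proof}
Exchanging two targets cannot lower the cost. So $(z_{ij}+\eta_i-\eta_j)\cdot z_{ij}\ge0$ almost surely, when $\eta_i$ and $\eta_j$ are taken independent. The component of $\eta_i$ along $z_{ij}$ has density at most $CN$. Its mean therefore exceeds its essential infimum by at least $c/N$. This proves (1).

For (2), write $N^{-1}\xi\cdot\nabla U=(2N^2)^{-1}\sum_{i\ne j}(\xi_i-\xi_j)\cdot\nabla g(z_{ij})$ and use $\nabla g(z)=-sz/|z|^{s+2}+O(1)$.

Moving the particles while keeping their targets gives $\Psi(x+y)\le\Psi(x)-\xi\cdot y+|y|^2/2$. This proves (3).
\end{proof}

\subsection{The laws and their free energy}
Let $a_*=\min_ia_i$. We have $E_s\le a_*^{-s}$, $|\xi|\le C\sqrt N$ and $|\Delta U|\le CNa_*^{-s-2}$. If $a_*\le N^{-C_1}$ with $C_1$ large, Lemma~\ref{disp} gives $|\nabla U|^2\ge cN^{-5}a_*^{-2s-2}\ge\sigma\Delta U$. Hence $\sigma\Delta U-|\nabla U|^2\le N^{C}$ on all of $\Omega$. By It\^o's formula the particles never collide, and
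\begin{equation}\label{lyap}
\E\,U(X(t))\le U(x)+N^Ct .
\end{equation}

For a probability density $f$ on $\Omega$, write $\av{\cdot}$ for the integral against $f$, and set
\[
v=\sigma\nabla\log f+\nabla U,\qquad I=\frac1N\av{|v|^2},\qquad h=\frac1N\int f\log f\ge0 .
\]
The free energy is $\Phi=\sigma h+\av U/N+C_0$. We choose $C_0$ so that $\Phi\ge1$ and $\Phi$ is comparable to $1+h+\av{E_s}$.

Call a function or vector field \emph{tempered} if it is locally Lipschitz on $\Omega$ and, together with its gradient, is bounded by a multiple of a power of $1/a_*$. Call $f$ \emph{admissible} if it is symmetric, positive and $C^1$ on $\Omega$, with $I<\infty$ and $\av{E_p}<\infty$ for all $p$. Cutting off near the collisions shows that an admissible $f$ belongs to $W^{1,1}((\T^d)^N)$, and that it can be integrated by parts against tempered fields.

The process is reversible for $\pi=e^{-U/\sigma}dx$. Its transition density $p_t$ with respect to $\pi$ is smooth and positive on $\Omega\times\Omega$, and $\|p_t(x,\cdot)\|_{L^2(\pi)}^2=p_{2t}(x,x)<\infty$. So $f_t/\pi$, for $t>0$, is a smooth curve in the domain of the generator in $L^2(\pi)$. Tempered functions belong to the form domain, since $\pi$ vanishes to infinite order at the collisions.

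The usual identities for symmetric diffusions \cite{BGL} therefore apply. The density $f_t$ is admissible for almost every $t>0$, the function $\Phi$ is locally absolutely continuous on $(0,\infty)$, and
\begin{equation}\label{flow}
\frac{d\Phi}{dt}=-I,\qquad\frac d{dt}\av\psi=-\av{\nabla\psi\cdot v}\quad\text{for tempered }\psi .
\end{equation}

\section{A general energy estimate}\label{energy}

Put $\theta=q/(s+2)<1$ and $R=N^{\theta-1}(1+I)^\theta$.

\begin{thm}\label{key}
Every admissible $f$ satisfies $\av{E_q}\le C\,(1+\av G+R)$.
\end{thm}

The proof passes through the nearest neighbour energy $\cN=N^{-2}\sum_ia_i^{-q}$.

\subsection{Clusters that are not flat}
Consider dyadic cubes $Q\subset\T^d$ of side $L\le1/4$, each identified with a cube in $\R^d$. Let $n=n(Q)$ be the number of particles in $Q$, and $m=n/N$. For $n\ge2$, let $\beta_Q$ be the infimum, over affine planes of dimension $k-1$, of the mean distance from these particles to the plane. Put
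\[
c_Q=\frac1{2n^2}\sum_{x_i,x_j\in Q}\Gamma_{ij}.
\]

\begin{lem}\label{cov}
$c_Q\ge c\,m^{1/k}\beta_Q$.
\end{lem}

\begin{proof}
Choose $i$ uniformly among the particles in $Q$. Let $Z=x_i$ and $Y=x_i+\eta_i$, viewed in $\R^d$. Then $c_Q=\E[(Z-\E Z)\cdot Y]$. This coupling of $Z$ and $Y$ maximizes the covariance, since a better one would improve the optimal plan on the torus. The law of $Y$ has density at most $C/m$ and is supported in a ball of bounded radius.

Define the symmetric convex set
\[
\mathcal Z_Z=\{\E[(Z-\E Z)\phi(Z)]:|\phi|\le1\},
\]
and define $\mathcal Z_Y$ in the same way. The support function of $\mathcal Z_Z$ is $e\mapsto\E|e\cdot(Z-\E Z)|$. If $\phi(Z)$ and $\chi(Y)$ are centred and bounded by one, then $1+\phi\otimes\chi$ is the density of a coupling with respect to the product law. Centring general $\phi,\chi$ and halving them gives
\[
c_Q\ge\tfrac14\,y\cdot y'\qquad\text{for all }y\in\mathcal Z_Z,\ y'\in\mathcal Z_Y .
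\]

By John's theorem, $\mathcal Z_Z$ contains a centred ellipsoid whose dilate by $\sqrt d$ contains $\mathcal Z_Z$. Let its semiaxes be $w_1\ge\dots\ge w_d\ge0$, along orthonormal vectors $e_j$. The plane $\E Z+\operatorname{span}(e_1,\dots,e_{k-1})$ shows that $\beta_Q\le Cw_k$.

The projection of $Y$ on $\operatorname{span}(e_1,\dots,e_k)$ has density at most $C/m$. Hence $\E|e_j\cdot(Y-\E Y)|\ge cm^{1/k}$ for some $j\le k$. Take $y=w_ke_j$, and take $y'\in\mathcal Z_Y$ maximizing $e_j\cdot y'$.
\end{proof}

\begin{prop}\label{det}
On $\Omega$ we have $E_q\le C(1+G+\cN)$. Moreover $\cN\le CG+N^{p_0}$, where $p_0=\frac q{1-\gamma}-1$.
\end{prop}

\begin{proof}
Let $S$ be the finite sum of $m^2L^{-q}$ over all cubes with $n\ge2$. Two particles at distance at most $L$ lie in equal or adjacent cubes of side $L$. The number of such pairs is at most
\[
C\sum_{Q\text{ of side }L,\ n(Q)\ge2}n(Q)^2+C\,\#\{i:a_i\le L\}.
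\]
Summing over $L$ gives $E_q\le C(1+S+\cN)$.

Fix a small dyadic number $\varepsilon$ and a large number $M$, to be chosen below. Every cube occurring in $S$ belongs to at least one of the following four classes.

\emph{(i) Cubes with $n\le M$.} If such a cube contains $x_i$, then $L\ge a_i/\sqrt d$. These cubes contribute at most $CM\cN$.

\emph{(ii) Cubes with $m\le L^{q+\gamma}$.} These contribute at most $\sum_LL^\gamma\le C$.

\emph{(iii) Cubes with $m>L^{q+\gamma}$ and $\beta_Q\ge\varepsilon L$.} By \eqref{gam} we have $m^{1/k}\ge L^{1-\gamma}$. So Lemma~\ref{cov} gives $c_Q\ge c\varepsilon L^{2-\gamma}$, that is,
\[
m^2L^{-q}\le\frac C{\varepsilon N^2L^{s+2}}\sum_{x_i,x_j\in Q}\Gamma_{ij}.
\]
All the $\Gamma_{ij}$ are nonnegative, and a given pair occurs only when $L\ge|z_{ij}|/\sqrt d$. These cubes therefore contribute at most $CG/\varepsilon$.

\emph{(iv) Cubes with $n>M$ and $\beta_Q<\varepsilon L$.} At least half of the particles in $Q$ lie within $2\varepsilon L$ of a plane of dimension $k-1$. They occupy at most $A=C_d\varepsilon^{1-k}$ dyadic subcubes $Q'$ of side $\varepsilon L$. Take $M=4A$. Then at least $n/4$ of them lie in such subcubes with $n(Q')\ge2$. By Cauchy--Schwarz,
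\[
m^2L^{-q}\le16C_d\,\varepsilon^{q+1-k}\sum_{Q'\subset Q,\ n(Q')\ge2}m(Q')^2(\varepsilon L)^{-q}.
\]
Since $q>k-1$, we can choose $\varepsilon$ so that the prefactor is at most $1/2$. Each $Q'$ arises from only one $Q$, so this class contributes at most $S/2$.

Thus $S\le C(1+G+\cN)$, which proves the first assertion.

If $a_i\le N^{-1/(1-\gamma)}$, then $a_i^{-q}\le N^{-1}a_i^{-s-1}$. By Lemma~\ref{disp}(1), these particles contribute at most $CG$ to $\cN$. The others contribute at most $N^{p_0}$.
\end{proof}

\subsection{Nearest neighbours}

\begin{prop}\label{shear}
For every $\varepsilon>0$ there is $C_\varepsilon$ such that, for all admissible $f$ and $0<\ell\le1/10$,
\[
\av\cN\le\varepsilon\av{E_q}+C_\varepsilon\big(\ell^{2-\gamma}I+N^{-1}\ell^{-q}\big).
\]
\end{prop}

\begin{proof}
\emph{Step 1: the model computation.} Fix a nonzero smooth divergence free field supported in the unit ball of $\R^d$. Let $V$ be its image under a uniformly random orthogonal transformation, and write $\E_V$ for the corresponding average. The matrix
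\[
D(z)=\E_V\int(V(y+z)-V(y))^{\otimes2}\,dy
\]
is isotropic and divergence free. Let $\alpha(t)\ge0$ be its radial eigenvalue at $|z|=t$. The vanishing of the divergence says that the other eigenvalue is $\alpha+t\alpha'/(d-1)$. Consequently
\[
\psi(t):=D(z):\nabla^2|z|^{-s}=st^{-s-2}\big((s+2-d)\alpha-t\alpha'\big).
\]
We have $\alpha+t|\alpha'|\le Ct^2$, and $\alpha$ is a positive constant for $t>2$. So $|\psi(t)|\le Ct^{-s}$, and an integration by parts gives
\begin{equation}\label{sign}
\int_0^\infty t^{s+b}\psi(t)\frac{dt}t=s(s+b-d)\int_0^\infty t^{b-3}\alpha(t)\,dt=:-\kappa_0<0 .
\end{equation}

\emph{Step 2: the test fields.} Fix an integer $K\ge2$. Constants in Steps 2 and 3 do not depend on $K$. For $o\in\T^d$, let $r(o)$ be the minimum of $\ell$ and the distance from $o$ to its $K$-th nearest particle. If $N<K$, let $r(o)=\ell$. This function is $1$-Lipschitz in $o$, and $r(o)\ge\min\{\ell,a_*/2\}$.

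For $0<\lambda<1/10$, put $L=\lambda r(o)$ and
\[
u(y)=LV\Big(\frac{y-o}L\Big),\qquad\Xi=(u(x_i))_{i\le N},\qquad\omega=r(o)^{-\gamma}L^{-d}\lambda^{-b}.
\]
The field $\Xi$ moves only particles in the closed ball $\bar B(o,L)$. There are fewer than $K$ of them, and small changes in their positions do not affect $r(o)$. Hence $\Xi\cdot\nabla_xr(o)=0$ and $\dv_x(\omega\Xi)=0$ almost everywhere.

Use the inequality $(A+A')^2\ge4AA'$ and integrate by parts. This gives
\begin{equation}\label{witten}
\av{\omega(\Xi\cdot v)^2}\ge4\sigma\int\omega\,(\Xi\cdot\nabla f)(\Xi\cdot\nabla U)=-4\sigma\av{\omega(\Xi\cdot\nabla)^2U}.
\end{equation}

We integrate \eqref{witten} with respect to $\E_V$, $do$ and $d\lambda/\lambda$. On the left,
\[
(\Xi\cdot v)^2\le CKL^2\sum_{x_i\in B(o,L)}|v_i|^2 .
\]
If $x_i\in B(o,L)$, then $r(o)$ is comparable to $r(x_i)$. For given $i$ and $\lambda$, the integral of $L^{-d}$ over these $o$ is therefore bounded. So the integrated left side is at most $CK\ell^{2-\gamma}NI$.

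On the right, $(\Xi\cdot\nabla)^2U=N^{-1}\sum_{i<j}B(x_i,x_j)$, where
\[
B(y,y')=\nabla^2g(y-y')[u(y)-u(y')]^{\otimes2}+\nabla g(y-y')\cdot\big((u\cdot\nabla u)(y)-(u\cdot\nabla u)(y')\big).
\]
Let $J(y,y')=\E_V\iint\omega B\,do\,d\lambda/\lambda$. We obtain
\begin{equation}\label{J}
-\Big\langle N^{-2}\sum_{i\ne j}J(x_i,x_j)\Big\rangle\le CK\ell^{2-\gamma}I .
\end{equation}
Fubini's theorem applies because \eqref{B} below gives $\E_V\iint\omega|B|\,do\,d\lambda/\lambda\le C|y-y'|^{-s-b}$.

\emph{Step 3: the contribution of a pair.} Write $t=|y-y'|$ and $\rho=r(y)$. We claim that
\begin{equation}\label{claim}
J(y,y')\le-\kappa_0\,t^{-q}(\rho/t)^{b-\gamma}\,\mathbf 1_{t\le\rho/2}+Ct^{-q}.
\end{equation}
Regard $B$ as a function of $o$, $\lambda$ and an independent radius $r$, with $L=\lambda r$. It vanishes unless $o$ is within $L$ of $y$ or $y'$, and
\begin{equation}\label{B}
|B|+|r\partial_rB|\le Ct^{-s}\min\{1,L/t\}.
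\end{equation}

Suppose first that $t>\rho/2$. Then $r(y)$ and $r(y')$ are at most $3t$. On the support of the integrand, $r(o)$ is comparable to one of them. Since $b<1$, \eqref{B} gives
\[
|J|\le C\big(r(y)^{1-\gamma}+r(y')^{1-\gamma}\big)t^{-s-1}\le Ct^{-q}.
\]

Suppose now that $t\le\rho/2$. We replace $r(o)$ by $\rho$ in both $\omega$ and $B$. Only a set of centres $o$ of volume $O((\lambda\rho)^d)$ is involved. On this set $\rho/4\le r(o)\le2\rho$ and $|r(o)-\rho|\le t+2\lambda\rho$. By \eqref{B}, the error is at most
\[
C\rho^{-\gamma}t^{-s}\int_0^1\Big(\lambda+\frac t\rho\Big)\min\Big\{1,\frac{\lambda\rho}t\Big\}\lambda^{-b}\frac{d\lambda}\lambda
\le C\rho^{-\gamma}t^{-s}\int_0^1\lambda^{-b}d\lambda\le Ct^{-q}.
\]
Replacing $g$ by $|z|^{-s}$ then causes an error $O(1)$. After these replacements the second term of $B$ integrates to zero in $o$, because $\int V\cdot\nabla V=0$. The first term gives
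\[
\rho^{-\gamma}\int_0^{1/10}\lambda^{-b}(\lambda\rho)^{-s}\psi\Big(\frac t{\lambda\rho}\Big)\frac{d\lambda}\lambda
=t^{-q}\Big(\frac\rho t\Big)^{b-\gamma}\int_{10t/\rho}^\infty\tau^{s+b}\psi(\tau)\frac{d\tau}\tau .
\]
By \eqref{sign}, the last integral equals $-\kappa_0+O((t/\rho)^b)$. This proves \eqref{claim}.

\emph{Step 4: conclusion.} Put $r_i=r(x_i)$ and
\[
\Sigma=N^{-2}\sum_{i\ne j}|z_{ij}|^{-q}\big(r_i/|z_{ij}|\big)^{b-\gamma}\,\mathbf 1_{|z_{ij}|\le r_i/2}.
\]
By \eqref{J} and \eqref{claim}, $\av\Sigma\le C\av{E_q}+CK\ell^{2-\gamma}I$.

For each $i$, either $r_i=\ell$, or at least $K-1$ other particles lie within $r_i$ of $x_i$. Hence $r_i^{-q}\le\ell^{-q}+(K-1)^{-1}\sum_{j\ne i}|z_{ij}|^{-q}$. For $0<\vartheta\le1/2$, separating the cases $a_i\le\vartheta r_i$ and $a_i>\vartheta r_i$ gives
\[
\cN\le\vartheta^{b-\gamma}\Sigma+\vartheta^{-q}\Big(\frac{\ell^{-q}}N+\frac{E_q}{K-1}\Big).
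\]
Choose first $\vartheta$ small and then $K$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Combine Propositions~\ref{det} and \ref{shear}, with $\varepsilon$ small enough to absorb the finite quantity $\av{E_q}$. Then take $\ell=\frac1{10}(N(1+I))^{-1/(s+2)}$.
\end{proof}

\section{Evolution variational inequalities}\label{evi}

We use two distances to the fixed density $\mu_0$:
\[
w=\av{W_2^2(\nu_x,\mu_0)},\qquad\cW^2=N^{-1}W_2^2(f,\mu_0^{\otimes N}).
\]
For symmetric $f$ they are related by
\begin{equation}\label{iso}
\cW^2\le2w+CN^{-1/d},\qquad w\le2\cW^2+CN^{-1/d}.
\end{equation}
Indeed, a sample $Y$ of $\mu_0^{\otimes N}$ satisfies $\E W_2^2(\nu_Y,\mu_0)\le CN^{-1/d}$ \cite{FG}. For the first inequality, match independent samples of $f$ and $\mu_0^{\otimes N}$ optimally, and apply a common uniform permutation to both. For the second, use $W_2^2(\nu_x,\nu_Y)\le N^{-1}|x-Y|^2$.

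\begin{lem}\label{evi1}
For almost every $t>0$,
\begin{equation}\label{w}
w'\le-s\av G+s\av{E_s}+C,\qquad\av G\le\av{E_s}+C(1+\sqrt I).
\end{equation}
Consequently
\begin{equation}\label{wq}
w'+c\av{E_q}\le C(1+R),\qquad\av{E_q}\le C(1+\sqrt I+R).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{flow} and Lemma~\ref{disp},
\[
\frac{w'}2=\frac{\av{\xi\cdot v}}N=-\frac\sigma N\int\nabla\Psi\cdot\nabla f+\frac{\av{\xi\cdot\nabla U}}N\le\sigma d-\frac s2\av{G-E_s}+C .
\]
Also $|\av{\xi\cdot v}|\le CN\sqrt I$. This proves \eqref{w}. Now apply Theorem~\ref{key} and $E_s\le\varepsilon E_q+C_\varepsilon$ to get \eqref{wq}.
\end{proof}

Put $h_0=\int\mu_0\log\mu_0$.

\begin{lem}\label{evi2}
For almost every $t>0$ and all $0<r\le1$,
\begin{align}
\tfrac12(\cW^2)'+\sigma(h-h_0)&\le C\big(r^\gamma\av{E_q}+r^{-s-1}\cW\big),\label{ent}\\
h&\le C\log(2+I+\av{E_s}).\label{log}
\end{align}
\end{lem}

\begin{proof}
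We use the Brenier--McCann theorem on the torus \cite{C,CMS}. The optimal map from $f_t$ to $\mu_0^{\otimes N}$ is unique and has the form $x+\zeta$, with $\zeta=\nabla\varphi$. Here $\varphi$ is periodic and $|x|^2/2+\varphi$ is convex. The Jacobian equation holds almost everywhere, with the pointwise (Alexandrov) Hessian.

By uniqueness, $\zeta$ commutes with permutations. Choose a lift of $x$ with $x_i-x_j=z_{ij}$, and apply the monotonicity of $x+\zeta$ to this lift and its image under the transposition $(ij)$. We get
\[
(z_{ij}+\zeta_i-\zeta_j)\cdot z_{ij}\ge0 .
\]
Therefore $(\zeta_i-\zeta_j)\cdot\nabla g(z_{ij})$ is at most $s|z_{ij}|^{-s}+C|\zeta_i-\zeta_j|$. It is also at most $C|z_{ij}|^{-s-1}|\zeta_i-\zeta_j|$. Use the first bound for all pairs, or use it only when $|z_{ij}|\le r$ and the second bound otherwise. This gives
\begin{equation}\label{zU}
N^{-1}\av{\zeta\cdot\nabla U}\le C\min\big\{1+\av{E_s},\ r^\gamma\av{E_q}+r^{-s-1}\cW\big\}.
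\end{equation}

Let $\Delta_A\varphi\ge-dN$ be the pointwise Laplacian. The Jacobian equation, the arithmetic--geometric mean inequality and Jensen's inequality give
\[
h-h_0=N^{-1}\av{\log\det(\mathrm{Id}+\nabla^2\varphi)}\le d\log\Big(1+\frac{\av{\Delta_A\varphi}}{dN}\Big).
\]
The singular part of $\Delta\varphi$ is nonnegative. Mollifying $f_t\in W^{1,1}$ and using Fatou's lemma, we get $\av{\Delta_A\varphi}\le-\int\zeta\cdot\nabla f_t$. Hence
\begin{equation}\label{zv}
N^{-1}\av{\zeta\cdot v}+\sigma d\big(e^{(h-h_0)/d}-1\big)\le N^{-1}\av{\zeta\cdot\nabla U}.
\end{equation}
Since $|\av{\zeta\cdot v}|\le CN\sqrt I$, \eqref{zU} and \eqref{zv} give \eqref{log}.

Finally, $\cW^2$ is locally Lipschitz on $(0,\infty)$, because $f_t$ is locally Lipschitz in $L^1$. The Kantorovich potential at time $t$ is $-\varphi$. So for $t'<t$,
\[
\tfrac N2\big(\cW^2(t)-\cW^2(t')\big)\le-\int\varphi\,(f_t-f_{t'}).
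\]
By \eqref{flow}, $\frac12(\cW^2)'\le N^{-1}\av{\zeta\cdot v}$ almost everywhere. Together with \eqref{zU} and \eqref{zv}, this proves \eqref{ent}.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\subsection{The proof of Theorem \ref{reg}}
For this theorem we may take $\mu_0=1$ in the preceding sections. By \eqref{wq}, \eqref{log} and $E_s\le E_q^{s/q}$,
\[
\Phi\le C\big(1+I^{s/(2q)}+N^{-(1-\theta)s/q}I^{s/(s+2)}\big).
\]
Whenever $\Phi$ exceeds a suitable constant, it follows that
\[
-\Phi'=I\ge c\min\big\{\Phi^{2q/s},\ N^{(2-\gamma)/q}\,\Phi^{(s+2)/s}\big\}.
\]
Both powers of $\Phi$ are larger than one. The time spent above a large level $\Lambda$ is therefore at most $C(\Lambda^{1-2q/s}+N^{-(2-\gamma)/q}\Lambda^{-2/s})$. Since $\Phi$ is nonincreasing, on any bounded time interval
\begin{equation}\label{Phi}
\Phi(t)\le C\big(t^{-s/(s+2\gamma)}+N^{-s(2-\gamma)/(2q)}\,t^{-s/2}\big).
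\end{equation}
This proves Theorem~\ref{reg}. \qed

We record one consequence. For $0<\tau\le1$ we have $\int_{\tau/2}^\tau I\,dt\le\Phi(\tau/2)\le C\tau^{-C}$. So by \eqref{log},
\begin{equation}\label{logt}
h(t)\le C\log(2/\tau)\qquad\text{for some }t\in[\tau/2,\tau].
\end{equation}

\subsection{The initial layer}
From now on we assume the hypotheses of Theorem~\ref{main}.

\begin{prop}\label{layer}
There are $p_1,\kappa>0$ such that, with $t_1=N^{-p_1}$ and $\epsilon=w(0)+N^{-\kappa}$,
\[
w(t)\le C(\epsilon+t)\quad(0\le t\le T),\qquad\int_{t_1}^t\av{E_q}\,dt'\le C(\epsilon+t)\quad(t_1\le t\le T).
\]
\end{prop}

\begin{proof}
\emph{Step 1.} We find $p_1>0$ with $p_1(s-2)<2$ such that $w\le w(0)+CN^{-\kappa}$ on $[0,t_1]$. Note that $w$ is continuous at $t=0$.

\emph{The case $s<3$.} We can choose $p_1>\max\{s-1,0\}$ with $p_1(s-2)<2$. Take $\gamma$ so small that $p_0<p_1$. Proposition~\ref{det} gives $G-E_s\ge-C(1+N^{p_0})$. By \eqref{w}, $w'\le C(1+N^{p_0})$, which suffices.

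\emph{The case $3\le s<d-2$.} Take any $p_1\in(0,2/(s-2))$. Here $\Delta g\le C-c|z|^{-s-2}$. By \eqref{flow} with $\psi=U$, and an integration by parts,
\[
h'=\frac1N\Big(\av{\Delta U}-\sigma\int\frac{|\nabla f|^2}f\Big)\le C-c\av{E_{s+2}}.
\]
Together with \eqref{logt} and $h\ge0$, this gives $\int_\tau^{2\tau}\av{E_{s+2}}\,dt\le C\log(2/\tau)$ for $\tau\le1$. By H\"older's inequality and a sum over dyadic intervals,
\[
\int_0^{t_1}\av{E_s}\,dt\le Ct_1^{1/(s+2)}.
\]
Now use \eqref{w} and $G\ge0$.

\emph{Case (b).} Take $p<p_1<2/(s-2)$. By \eqref{lyap}, $\av{E_s}\le CN^p$ up to a time $t_0=N^{-C_2}$, where $C_2$ is a large constant. By \eqref{logt}, $\Phi\le C(N^p+\log N)$ at some time in $[t_0/2,t_0]$, and hence at all later times. Thus $\av{E_s}\le CN^p$ at all times, and \eqref{w} gives $w'\le CN^p$.

\emph{Step 2.} We show that $\int_{t_1}^TR\,dt\le CN^{-\kappa}$ if $\gamma$ is small. For $t_1\le\tau\le T$, Jensen's inequality and \eqref{flow} give
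\[
\int_\tau^{2\tau}R\,dt\le CN^{\theta-1}\tau^{1-\theta}\Phi(\tau)^\theta .
\]
Insert \eqref{Phi}. The result is a sum of two monomials in $N$ and $\tau$, whose exponents are continuous in $\gamma$. At $\gamma=0$ these monomials are
\[
(N^{-2}\tau^{2-s})^{1/(s+2)}\qquad\text{and}\qquad(N^{-2}\tau^{2-s})^{1/2}.
\]
Since $p_1(s-2)<2$, both are bounded by a negative power of $N$, uniformly for $N^{-p_1}\le\tau\le T$. This remains true for small $\gamma>0$. There are $O(\log N)$ dyadic intervals, so the claim follows.

The proposition now follows by integrating the first inequality in \eqref{wq} from $t_1$ to $t$.
\end{proof}

\subsection{The proof of Theorem \ref{main}}
Decrease $\kappa$ in Proposition~\ref{layer} so that $t_1\le\epsilon$ and $N^{-1/d}\le\epsilon$. Note that $\epsilon$ is bounded by a constant times a positive power of $\delta$. We may assume that $\epsilon$ is small, since otherwise the theorem holds by enlarging $C$. Define
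\[
\cM(t)=\sigma H_N(f_t|\mu_t)+\av{F_N(\cdot,\mu_t)}.
\]

\emph{Step 1: $\cM$ is small at some early time.} Let $\tau=\sqrt\epsilon$. By Proposition~\ref{layer} and \eqref{iso}, we have $\cW^2(t_1)\le C\epsilon$, and $w+\cW^2\le C\tau$ on $[t_1,\tau]$. Also $\int_{t_1}^\tau\av{E_q}\,dt\le C\tau$. Integrating \eqref{ent} gives
\[
\sigma\int_{t_1}^\tau(h-h_0)\,dt\le C\big(\epsilon+r^\gamma\tau+r^{-s-1}\tau^{3/2}\big).
\]

For $t\le\tau$ we have $\av{W_2(\nu_x,\mu_t)}\le C\sqrt\tau$. Since $\log\mu_t$ is smooth, it follows that $H_N(f_t|\mu_t)\le h-h_0+C\sqrt\tau$. By \eqref{gr}, it also follows that $\av{Q_r}\le Cr^{-s-1}\sqrt\tau$. Using \eqref{FQ}, we obtain
\[
\frac1{\tau-t_1}\int_{t_1}^\tau\cM\,dt\le C\big(\epsilon/\tau+r^\gamma+r^{-s-1}\sqrt\tau\big).
\]
Choose $r=\tau^{1/(4s+4)}$. Then there is $t_*\in[t_1,\sqrt\epsilon]$ with $\cM(t_*)\le C\epsilon^{\kappa'}$, for some $\kappa'>0$.

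\emph{Step 2: it stays small.} Put $\Theta=\sigma\log\mu+g*\mu$ and $u=\nabla\Theta$, so that $\partial_t\mu=\dv(\mu u)$. Write $\mathbf u=(u(x_i))_i$. Up to an additive constant,
\[
\cM=\Phi-\Big\langle\int\Theta\,d\nu_x\Big\rangle+\frac12\iint g\,d\mu^{\otimes2}.
\]
Differentiate using \eqref{flow}, and use $-|v|^2+\mathbf u\cdot v\le|\mathbf u|^2-\mathbf u\cdot v$. Integrating by parts in $\av{\mathbf u\cdot v}$, we get
\[
\cM'\le\Big\langle\int\big(|u|^2+\sigma\dv u-\partial_t\Theta\big)\,d\nu_x-\frac{\mathbf u\cdot\nabla U}N\Big\rangle-\int u\cdot\nabla(g*\mu)\,d\mu .
\]
Equation \eqref{pde} gives
\[
\big(|u|^2+\sigma\dv u-\partial_t\Theta\big)(y)=\int(u(y)-u(y'))\cdot\nabla g(y-y')\,d\mu(y').
\]
Therefore
\[
\cM'\le-\frac12\Big\langle\iint_{y\ne y'}(u(y)-u(y'))\cdot\nabla g(y-y')\,d(\nu_x-\mu)^{\otimes2}\Big\rangle .
\]

Apply Lemma~\ref{comm} with $r=N^{-1/q}$. Since $Q_r$ and $H_N$ are nonnegative,
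\[
\av{F_N}\ge-CN^{-\gamma/q},\qquad\cM'\le C\cM+CN^{-\gamma/q}\big(1+\av{E_q}\big).
\]
By Proposition~\ref{layer}, $\int_{t_*}^T\av{E_q}\,dt\le C$. Gr\"onwall's lemma now gives
\[
\cM(t)\le C\big(\epsilon^{\kappa'}+N^{-\gamma/q}\big)\qquad(t_*\le t\le T).
\]
With the lower bound on $\av{F_N}$, this proves the second estimate of the theorem.

The densities $\mu_t$ are bounded above and below, so they satisfy a logarithmic Sobolev inequality with a uniform constant. Tensorization and the Otto--Villani theorem \cite{BGL,OV} give
\[
N^{-1}W_2^2(f_t,\mu_t^{\otimes N})\le CH_N(f_t|\mu_t).
\]
By \eqref{iso} with $\mu_t$ in place of $\mu_0$, the first estimate of the theorem holds for $t\ge t_*$. For $t\le t_*$ it follows from $w(t)\le C\sqrt\epsilon$ and $W_2(\mu_t,\mu_0)\le Ct$. \qed

\subsection{The proof of Corollary \ref{chaos}}
Fix $t>0$. The law at time $t$ is the average of the symmetrized laws started from deterministic configurations. By convexity, its relative entropy is at most the average of their relative entropies. These are uniformly bounded by \eqref{Phi}, and they tend to zero in probability by Theorem~\ref{main}. Hence $H_N(f_t|\mu_t)\to0$. Superadditivity of the entropy and Pinsker's inequality give the convergence of the marginals. \qed

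\end{document}
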